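\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ce}{\bar e}

\title{On the Hopf algebra of renormalization:\\ a proof by constants of integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kreimer's theorem that parenthesized words form a Hopf algebra whose antipode produces the counterterms of the forest formula. All the Hopf algebra axioms follow from one fact: the algebra maps which commute with the brackets up to constants act simply transitively on Feynman rules.
\end{abstract}

\section{Introduction}

Our aim is to prove the main result of \cite{K} with as little calculation as possible. The idea comes from calculus. An indefinite integral is determined up to a constant, and its value at one point determines that constant. Renormalization treats each divergent subintegration in the same way: it adds a constant, the counterterm, and fixes it by a condition. This remark already implies the Hopf algebra axioms.

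Kreimer records the subdivergences of a diagram by a word with brackets. These words span an algebra $\A$. A Feynman rule $\phi$ gives them values, and a linear map $R$ on the values describes the renormalization scheme. We write $u\sim v$ if $u-v$ is finite, and say that $R$ \emph{preserves divergences} if $R[v]\sim v$ for all $v$. The coproduct and antipode of \cite{K} contain $R$. We call them $\Delta_R$ and $S_R$, and write $\Delta$ and $S$ when $R$ is left out. The formal symbol ``$R[T]$'' of \cite{K} will be written $rT$. Full definitions follow in Sections 2 and 3.

\medskip\noindent
\textbf{Theorem} (Kreimer). \emph{Let $\phi$ and $R$ be arbitrary, and let $T$ be an irreducible word.}
\begin{itemize}\itshape
\item[(a)] $(\A,\Delta,\ce)$ is a commutative Hopf algebra which is not cocommutative. Its antipode $S$ is multiplicative, and $S^2=\id$. The primitive words are those with one letter.
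\item[(b)] $S_R[rT]$ is the counterterm $Z[T]$. It is given by the same sum over forests as $S[T]$, with $R$ applied at each member of the forest.
\item[(c)] $m(S_R\otimes\phi)\Delta_R[T]$ is the renormalized value $\overline T+Z[T]$. If $R$ preserves divergences, then $m(S_R\otimes\phi)\Delta_R$ and $m(\phi\otimes S_R)\Delta_R$ are $\sim0$ on every nonempty word.
\item[(d)] Suppose that
\begin{equation}\label{cond}
R\bigl[R[u]\,v\bigr]=R[uv]\qquad\text{for all }u,v.
\end{equation}
Then $S_R[rT]=R[S_R[T]]=R[\phi S[T]]$. The values of $\Delta_R$, $\ce$ and $S_R$ obey the Hopf algebra axioms modulo $\ker R$, and so up to $\sim$ if $R$ preserves divergences.
\end{itemize}

The two-loop word $((x)y)$ shows the mechanism. Let $a,b,c$ be the values of $(x)$, $(y)$ and $((x)y)$. We subtract a constant from the inner bracket, enclose the result in the outer bracket, and subtract a constant again:
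\begin{align*}
(x)&\longmapsto (x)-R[a],\\
((x)y)&\longmapsto ((x)y)-R[a]\,(y)-R\bigl[c-R[a]\,b\bigr].
\end{align*}
The last term is the counterterm. For $R=\id$ it is $-c+ab$, the value of the antipode. This substitution commutes with the brackets up to constants, and that property is preserved under composition.

The shortest proofs known to us have three stages. First one checks the counit and coassociativity, by induction \cite{CK}, by a universal property \cite{Mo}, or by counting nested subwords as for incidence algebras \cite{Dur,Sch}. Next one obtains the antipode from a terminating geometric series, and its multiplicativity from general Hopf algebra theory; see \cite{Pa}. Finally a further induction or cancellation argument identifies it with the sum over forests \cite{FG1,FG2}. Here one recursion, Eq.~(\ref{rec}), replaces all three stages. Coassociativity is the associativity of composition, the antipode comes from existence and uniqueness of the solution, and the sum over forests is the solution written out. No theorem on Hopf algebras is used.

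The objects involved are known. The group we meet is Butcher's \cite{Bu,Bro}. Multiplicative maps which commute with integration up to polynomials occur in Hairer's structure group \cite{Ha}. The closest work is Bruned's \cite[Sect.~2.2]{Br}. He constructs such maps recursively from characters, and verifies the composition law, associativity and the two inverse identities by separate calculations. Our contribution is to define the maps by the commutation property alone and to prove simple transitivity first. For words, this removes all of those calculations.

Section 2 fixes notation and Section 3 proves the Theorem. Sections 4 and 5 apply it to the toy models of \cite{K} and to overlapping divergences.

\section{From diagrams to words}

All algebras are commutative $\mathbb Q$-algebras with unit, algebra maps preserve the unit, and $m$ denotes multiplication.

Fix a nonempty alphabet. A \emph{word} is a finite commutative product of irreducible words, the empty product being $e$. An \emph{irreducible word} is an expression $(Xx)$, where $X$ is a word and $x$ a letter. It determines $X$ and $x$. In a diagram without overlaps, each divergent subgraph gives a pair of parentheses, and its letter is what remains of it when its own subdivergences are shrunk.

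The words are a basis of $\A$, which is thus the polynomial algebra on the irreducible words. Define linear maps $B_x$ and $\ce$ by
\[
B_x[X]=(Xx),\qquad \ce[e]=1,\qquad \ce[X]=0\quad(X\ne e).
\]
Then $\ce$ is an algebra map and $\ce B_x=0$.

A \emph{bracket} of $X$ is a matching pair of parentheses together with its content. Equal brackets in different positions count separately. A \emph{subword} $U\subseteq X$ is a set of brackets, none inside another. We also write $U$ for their product, and $X/U$ for the word left when they are deleted. The empty set gives $U=e$, and the outermost brackets give $U=X$.

A \emph{Feynman rule} is any algebra map $\phi:\A\to V$, and a \emph{scheme} is any linear map $R:V\to V$. The relation $u\sim v$ means that $u-v$ lies in a given subspace of $V$ which is closed under products. In \cite{K} this is the space of series which have no pole in the regulator $\epsilon$ and whose value at $\epsilon=0$ vanishes with $\hbar$.

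The forest formula, in its recursive form, defines the counterterms. They form the algebra map $Z:\A\to V$ given on irreducible words by
\begin{equation}\label{bog}
Z[T]=-R[\overline T],\qquad \overline T=\sum_{U\subsetneq T}Z[U]\,\phi[T/U].
\end{equation}
The renormalized value of $T$ is $\overline T+Z[T]$.

\section{The Hopf Algebra}

As in \cite{CK}, we first leave $R$ out. The coproduct is the algebra map $\Delta:\A\to\A\otimes\A$ defined by
\begin{equation}\label{cop}
\Delta[(Xx)]=(Xx)\otimes e+(\id\otimes B_x)\Delta[X].
\end{equation}
Equivalently,
\begin{equation}\label{sub}
\Delta[X]=\sum_{U\subseteq X}U\otimes X/U .
\end{equation}
Indeed, this sum is multiplicative in $X$, and it satisfies Eq.~(\ref{cop}) because a subword of $(Xx)$ is either the whole or a subword of $X$.

By Eq.~(\ref{sub}), $(x)$ is primitive, whereas an innermost bracket of a longer word contributes a further term. Also, $\Delta[((x)(x)x)]$ contains $(x)(x)\otimes(x)$ but not its flip, so $\Delta$ is not cocommutative.

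\subsection{Shifts}

Let $K$ be any algebra. Regard it as the algebra of \emph{constants} in $K\otimes\A$, and extend each $B_x$ $K$-linearly. A \emph{point} is an algebra map $\A\to K$, that is, a Feynman rule with values in $K$. We extend points $K$-linearly to $K\otimes\A$. In particular $\ce$ is a point.

A \emph{shift} is a $K$-algebra endomorphism $g$ of $K\otimes\A$ such that every $gB_x-B_xg$ takes its values in the constants. The identity is a shift. So is a composite of shifts, since
\[
ghB_x-B_xgh=g(hB_x-B_xh)+(gB_x-B_xg)h .
\]

\noindent
\textbf{Lemma.} \emph{For any two points $p,q$ there is exactly one shift $g$ with $pg=q$.}

\medskip\noindent
\emph{Proof.} We are asking for a $K$-algebra map such that each $g[(Xx)]$ differs from $B_xg[X]$ by a constant and has the value $q[(Xx)]$ at $p$. This says precisely that
\begin{equation}\label{rec}
g[(Xx)]=(1-p)B_x\,g[X]+q[(Xx)].
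\end{equation}
The $(Xx)$ generate freely, and $X$ is a product of shorter generators. So the recursion has exactly one solution. \hfill$\square$

\medskip
It follows that the shifts form a group. Given $g$, existence provides a shift $h$ with $(\ce g)h=\ce$, and uniqueness forces $gh=\id$. A monoid in which every element has a right inverse is a group.

It also follows that $g\mapsto\ce g$ is a bijection from shifts to points. Its inverse is the coproduct. For a point $a$, let $g_a$ be the $K$-linear extension of $(a\otimes\id)\Delta$. Then Eq.~(\ref{cop}) reads
\begin{equation}\label{ga}
g_a[(Xx)]=B_x\,g_a[X]+a[(Xx)],
\end{equation}
so $g_a$ is a shift and $\ce g_a=a$. Therefore
\[
a*b:=m(a\otimes b)\Delta=b\,g_a=\ce\,g_b\,g_a .
\]
Under the bijection, then, $*$ is composition in reverse order. Hence \emph{for every $K$ the points form a group under $*$, with unit $\ce$}.

The Hopf algebra axioms are special cases of this statement, by the usual dictionary \cite{Wa}.
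\begin{itemize}
\item Take $K=\A^{\otimes3}$ and the three inclusions $i_1,i_2,i_3$. The equation $(i_1*i_2)*i_3=i_1*(i_2*i_3)$ is $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$.
\item Take $K=\A$. The equations $\ce*\id=\id=\id*\ce$ are the counit axioms.
\item The inverse $S$ of the point $\id$ is a two-sided antipode. It is multiplicative because it is a point. Applying $S$ to $S*\id=\ce$ gives $S^2*S=\ce$, so $S^2=\id$.
\end{itemize}
This proves (a).

\subsection{The forest formula}

Take $K=V$. For $T=(Xx)$, Eqs.~(\ref{bog}) and (\ref{sub}) give $\overline T=\phi B_xg_Z[X]$. So Eq.~(\ref{ga}) becomes
\begin{equation}\label{gz}
g_Z[(Xx)]=(1-R\phi)B_x\,g_Z[X].
\end{equation}
In other words, $g_Z$ puts the operator $1-R\phi$ in front of every bracket. Multiplying out $g_Z[T]$ gives one term for each set $F$ of brackets at which $-R\phi$ is chosen. The term is a constant if $F$ contains the outer bracket $T$. Otherwise it lies in the image of $B_x$ and is killed by $\ce$. Since $Z=\ce g_Z$, we obtain Zimmermann's sum \cite{Zi},
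\begin{equation}\label{zim}
Z[T]=\sum_{F\ni T}(-1)^{|F|}\,R_F[T].
\end{equation}
Here $R_F[T]$ is the result of applying $R\phi$ at each bracket in $F$, from the inside out.

Now let $V=\A$, $\phi=\id$ and $R=\id$. Then Eq.~(\ref{gz}) is Eq.~(\ref{rec}) with $p=\phi$ and $q=\ce$. Thus $Z*\id=\phi g_Z=\ce$, that is, $Z=S$. The antipode is therefore the case of Eq.~(\ref{zim}) in which every $R$ is omitted:
\[
S[T]=\sum_{F\ni T}(-1)^{|F|}\prod_{t\in F}t_F ,
\]
where $t_F$ is the bracket $t$ with the members of $F$ strictly inside it deleted.

\subsection{Putting $R$ back}

It remains to translate into the conventions of \cite{K}. Let $\A_R$ be the polynomial algebra over $\A$ on new symbols $rT$, one for each irreducible word. Extend $r$ to an algebra map $\A\to\A_R$. Let $\pi:\A_R\to\A$ be the algebra map which erases $r$, and extend $\phi$ and $\ce$ to algebra maps on $\A_R$ by $\phi[rT]=R[\phi[T]]$ and $\ce[rT]=0$. Kreimer's coproduct is
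\[
\Delta_R=(r\otimes\id)\,\Delta\,\pi .
\]
His antipode, evaluated by $\phi$, is the algebra map $S_R:\A_R\to V$ defined by
\begin{align}
S_R[T]&=-\phi[T]-\sum_{e\ne U\subsetneq T}\phi[rU]\,S_R[T/U],\label{s1}\\
S_R[rT]&=-R\Bigl[\phi[T]+\sum_{e\ne U\subsetneq T}S_R[rU]\,\phi[T/U]\Bigr].\label{s2}
\end{align}

Eq.~(\ref{s2}) is the recursion (\ref{bog}), so $S_Rr=Z$. With Section 3.2 this proves (b). The two definitions can now be rewritten as
\begin{equation}\label{anti}
\begin{aligned}
m(S_R\otimes\phi)\Delta_R[T]&=\overline T+Z[T]=\overline T-R[\overline T],\\
m(\phi\otimes S_R)\Delta_R[T]&=R[\phi[T]]-\phi[T].
\end{aligned}
\end{equation}
If $R$ preserves divergences, both right sides are $\sim0$. The maps on the left are multiplicative and do not distinguish $T$ from $rT$. So they are $\sim0$ on every monomial other than $e$. This proves (c).

Assume now Eq.~(\ref{cond}).\footnote{In \cite{K} the condition is written $R[\prod_iR[X_i]\prod_jY_j]=R[\prod_iX_i\prod_jY_j]$, for values $X_i,Y_j$ of words. It implies that the products $\prod_iR[X_i]\prod_jY_j$ span an $R$-stable subalgebra on which Eq.~(\ref{cond}) holds, and we may take this subalgebra as $V$.} If $R[u]=0$ it gives $R[uv]=0$, so $\ker R$ is an ideal. For $v=1$ it gives $R[u]-u\in\ker R$. Hence \emph{$R$ becomes the identity on the algebra $V/\ker R$}.

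In this quotient $\phi=\phi\pi$. Eqs.~(\ref{s1}) and (\ref{s2}) become the recursions for $\phi*a=\ce$ and $a*\phi=\ce$, and by (a) both are solved by $a=\phi S$. Thus $S_R[rT]$, $S_R[T]$ and $\phi S[T]$ have the same image under $R$. The first is its own image, since $R^2=R$. So
\[
S_R[rT]=R[S_R[T]]=R[\phi S[T]].
\]
The antipode axioms hold in the quotient by Eq.~(\ref{anti}). For the other axioms put $\Delta^{(2)}=(\Delta\otimes\id)\Delta$. From (a) and $\pi r=\id$ we get
\begin{align*}
(\Delta_R\otimes\id)\Delta_R&=(r\otimes\id\otimes\id)\Delta^{(2)}\pi,
&(\ce\otimes\id)\Delta_R&=\pi,\\
(\id\otimes\Delta_R)\Delta_R&=(r\otimes r\otimes\id)\Delta^{(2)}\pi,
&(\id\otimes\ce)\Delta_R&=r\pi .
\end{align*}
The two sides of each axiom differ, term by term, only by symbols $r$. So corresponding tensor factors, and their products, have equal values modulo $\ker R$. If $R$ preserves divergences, then $R[u]=R[v]$ implies $u\sim v$, and we have the equivalence of tensors used in \cite{K}. This proves (d) and completes the proof of the Theorem. \hfill$\square$

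\section{Toy Models}

Subtraction at a fixed scale satisfies Eq.~(\ref{cond}), but it does not preserve all divergences. Finiteness then needs an argument, which \cite{K} leaves as an exercise for its two toy models. We supply it by the method of \cite{Kf,BK,KP}.

The letters are $x_1,x_2,\dots$, the values are functions of a scale $c>0$, and $\phi B_{x_j}=L_j\phi$ with
\[
(L_jf)(c)=\int_0^\infty\frac{y^{-j\epsilon}f(y+c)}{y+c}\,dy
\qquad\text{or}\qquad
(L_jf)(c)=\int_c^\infty y^{-1-j\epsilon}f(y)\,dy .
\]
Put $t=c^{-\epsilon}$. For $n\ge0$ and small $\epsilon>0$,
\[
L_jt^n=\frac{G_j(n\epsilon)}{(n+j)\epsilon}\,t^{n+j},
\]
where $G_j(z)=\Gamma(1-j\epsilon)\Gamma(1+j\epsilon+z)/\Gamma(1+z)$ in the first model, by Euler's beta integral, and $G_j=1$ in the second. In both cases $G_j$ is a power series in $\epsilon$ and $z$. So we take $V=C[t]$, where $C$ is the field of real Laurent series in $\epsilon$, and let $R$ set $t=1$.

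The counterterms lie in $C$ and $L_j$ is $C$-linear. Applying $\phi$ to Eq.~(\ref{gz}), we find for the renormalized rule $\phi_+=Z*\phi=\phi g_Z$ that
\begin{equation}\label{plus}
\phi_+[(Xx_j)]=(1-R)L_j\,\phi_+[X].
\end{equation}
Expand $t=\exp(-\epsilon\ell)$, with $\ell=\log c$. Elements of $V$ become Laurent series in $\epsilon$ whose coefficients are polynomials in $\ell$. The operator $G_j(-\partial_\ell)$ acts on such series, because each coefficient is killed by a power of $\partial_\ell$. Since $-\partial_\ell t^n=n\epsilon\,t^n$, we have
\[
(1-R)L_jf=-\int_0^\ell\exp(-j\epsilon s)\,\bigl(G_j(-\partial_\ell)f\bigr)(s)\,ds
\]
for $f=t^n$, and so for all $f\in V$. The right side has no pole if $f$ has none. By Eq.~(\ref{plus}), multiplicativity and induction on the length, $\phi_+[X]$ has no pole for any word $X$.

For example, in the second model at $\epsilon=0$ each bracket acts as $-\int_0^\ell$. The renormalized value of $((x_1)(x_2)x_1)$ is therefore $-\ell^3/3$.

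\section{Overlapping Divergences}

A graph with overlapping divergences corresponds to a sum of words \cite{Ko,KW}. We recall how the Theorem reaches such graphs. As in the forest formula of \cite{K}, form factors are suppressed and the insertion of a counterterm is a product in $V$.

Write $\gamma\subseteq\Gamma$ for a set of disjoint divergent subgraphs of a divergent graph $\Gamma$. We assume the usual property of power counting. For $\gamma\subsetneq\Gamma$, the divergent subgraphs of $\Gamma/\gamma$ correspond by shrinking to those of $\Gamma$ which properly contain every member of $\gamma$ that they meet. This correspondence respects nesting, disjointness and quotients.

Take a letter $x_\Gamma$ for each divergent graph. A \emph{forest} $F$ of $\Gamma$ is a set of divergent subgraphs which includes $\Gamma$, any two of them being nested or disjoint. It gives an irreducible word $T_F$ with one bracket for each $\delta\in F$. The letter of that bracket is $\delta$ with the members of $F$ strictly inside it shrunk. Put $w(\Gamma)=\sum_FT_F$, and extend $w$ multiplicatively.

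A subword of $T_F$ is a $\gamma\subseteq\Gamma$ whose members belong to $F$. For fixed $\gamma\subsetneq\Gamma$, choosing such an $F$ amounts to choosing a forest of each member of $\gamma$ and a forest of $\Gamma/\gamma$. So Eq.~(\ref{sub}) gives
\[
\Delta[w(\Gamma)]=w(\Gamma)\otimes e+\sum_{\gamma\subsetneq\Gamma}w(\gamma)\otimes w(\Gamma/\gamma).
\]
Now $w(\Gamma)$ is $(x_\Gamma)$ plus longer irreducible words. Whatever values $\phi$ gives to the longer words, there is one choice of the $\phi[(x_\Gamma)]$ for which each $\phi[w(\Gamma)]$ is the regularized integral $I(\Gamma)$. With this choice, summing Eq.~(\ref{bog}) over the $T_F$ yields
\[
Z[w(\Gamma)]=-R\Bigl[\,\sum_{\gamma\subsetneq\Gamma}Z[w(\gamma)]\,I(\Gamma/\gamma)\Bigr].
\]
This is the recursion which defines the counterterm of $\Gamma$. So that counterterm is $S_R[r\,w(\Gamma)]$, and the renormalized graph is $m(S_R\otimes\phi)\Delta_R[w(\Gamma)]$.

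\section{Final Remarks}

Any Feynman rule can be turned into any other by exactly one choice of counterterms, and two such changes compose to a third. The Hopf algebra is the algebra of polynomial functions on the resulting group. We add three comments.
\begin{itemize}
\item We kept the two hypotheses on $R$ apart for a reason. Let $V$ be an algebra of real Laurent series containing an element with a pole. If $R$ preserves divergences and satisfies Eq.~(\ref{cond}), then $\ker R$ is an ideal without poles. So it is zero, and $R=\id$. In the form proved here, (c) applies to minimal subtraction and (d) to subtraction at a fixed scale.
\item It is noted in \cite{K} that the alternative definition $\Delta_R[rT]=(r\otimes r)\Delta[T]$ is coassociative for every $R$. This follows from (a) as well. Both iterated coproducts send $T$ to $(r\otimes r\otimes\id)\Delta^{(2)}[T]$ and $rT$ to $(r\otimes r\otimes r)\Delta^{(2)}[T]$.
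\item The Theorem is algebraic. Locality of the counterterms of actual Feynman integrals is analytic input, here as in \cite{K}. The factorization properties of those integrals sketched in \cite[Sect.~5]{K} are neither used nor proved here.
\end{itemize}

\end{document}
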